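\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mdframed}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\NP}{\textsf{NP}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\pos}{\mathrm{pos}}
\newcommand{\val}{\mathrm{val}}

\title{A Short Proof of the Hardness of Learning DNFs using Halfspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ghoshal and Saket (2019) proved that $2$-term DNFs and noisy {\sf AND}s are hard to learn, even weakly, by any function of constantly many halfspaces. Precisely, for all constants $\nu,\zeta>0$ and $\ell\in\mathbb{N}$ it is \NP-hard to tell apart the following two kinds of distributions on $\{0,1\}^n\times\{0,1\}$.
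\begin{itemize}
\item YES Case. Some $2$-term DNF has accuracy $1$, and one of its terms alone has accuracy at least $1-\zeta$.
\item NO Case. No function of $\ell$ halfspaces has accuracy above $1/2+\nu$.
\end{itemize}
Their proof uses Smooth Label Cover, the critical index, a truncation argument and the Berry-Esseen theorem. We prove the same theorem with none of these. The reduction is from ordinary Label Cover, and a halfspace is decoded by reading off its largest coefficient in each block of coordinates. The soundness analysis takes about a page, and consists of one application of Chebyshev's inequality and one of the Littlewood-Offord-Erd\H{o}s lemma.
\end{abstract}

\section{Introduction}

A $t$-term DNF is an {\sf OR} of $t$ {\sf AND}s of boolean literals. How well such formulas can be learnt is a question as old as Valiant's PAC model~\cite{Val84}. In that model the learner sees random examples labeled by an unknown concept, and has to output a hypothesis that predicts the labels. It learns \emph{weakly} if its accuracy exceeds $1/2$ by a constant. The concept is \emph{noisy} if a small fraction of the labels may be adversarially wrong.

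For constant $t$ the answer depends on which hypotheses are allowed. A $t$-term DNF is efficiently learnable by a CNF with clauses of width $t$~\cite{Val84}. However, learning a $2$-term DNF is \NP-hard if the hypothesis has to be a $2$-term DNF (Pitt and Valiant~\cite{PV88}), or a DNF with any constant number of terms (Alekhnovich et al.~\cite{ABFKP08}). Khot and Saket~\cite{KS08b} extended the latter result to weak learning.

Halfspaces are more expressive than {\sf AND}s, and so they are harder to rule out. Khot and Saket~\cite{KS08a} ruled out functions of constantly many halfspaces as weak hypotheses for an intersection of two halfspaces. Feldman, Guruswami, Raghavendra and Wu~\cite{FGRW12} ruled out a single halfspace as a weak hypothesis for a noisy {\sf AND}. Ghoshal and Saket~\cite{GS19} then subsumed the hardness results of these three works in one theorem, which is the subject of this paper.

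\begin{theorem}[\cite{GS19}]\label{thm:main}
Fix constants $\nu,\zeta>0$ and $\ell\in\mathbb{N}$. The following two cases are \NP-hard to distinguish for a distribution $\mc{D}$ on $\{0,1\}^n\times\{0,1\}$, given as an explicit list of point-label pairs.
\begin{itemize}
\item \textnormal{YES Case:} For some {\sf AND}s $\mc{A}_1$ and $\mc{A}_2$,
\[
\Pr_{(\bx,a)\gets\mc{D}}\big[(\mc{A}_1(\bx)\vee\mc{A}_2(\bx))=a\big]=1
\qquad\text{and}\qquad
\Pr_{(\bx,a)\gets\mc{D}}\big[\mc{A}_1(\bx)=a\big]\geq 1-\zeta .
\]
\item \textnormal{NO Case:} For every boolean function $f$ of at most $\ell$ halfspaces,
\[
\Pr_{(\bx,a)\gets\mc{D}}\big[f(\bx)=a\big]\leq \frac12+\nu .
\]
\end{itemize}
\end{theorem}

Our contribution is a short proof of Theorem~\ref{thm:main}, to our knowledge the first since the original one. Its only non-elementary ingredient is the standard hardness of Label Cover, with no smoothness and no bound on the preimages of the projections. The reduction is deterministic and the coefficients of the halfspaces are arbitrary reals. The case $\ell=1$ gives a short proof of the main theorem of~\cite{FGRW12}, which was obtained there through an invariance principle.

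\subsection{Other Related Work}

Optimal hardness for learning a noisy halfspace by a halfspace is due to Guruswami and Raghavendra~\cite{GR09} and to Feldman et al.~\cite{FGKP09}, and the latter also treat learning a noisy {\sf AND} by an {\sf AND}. For noisy halfspaces, Bhattacharyya, Ghoshal and Saket~\cite{BGS18} rule out polynomial thresholds of any constant degree. Guruswami and Saket~\cite{GS24} use Label Cover to show hardness of learning an {\sf OR} from label proportions.

Under cryptographic or average-case assumptions one can obtain lower bounds that hold for all hypotheses; see Daniely and Vardi~\cite{DV21} and Tiegel~\cite{Tie24} for DNFs and intersections of halfspaces. Such bounds cannot hold for $2$-term DNFs, which are learnable by quadratic thresholds. Whether polynomial thresholds can weakly learn a noisy {\sf AND}, a question raised in~\cite{GS19}, is not addressed here.

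\subsection{Overview of the Reduction}

After negating the labels, the target concept is an {\sf AND} of two {\sf OR}s. We take four ideas from Ghoshal and Saket~\cite{GS19}.
\begin{itemize}
\item Each {\sf OR} has its own \emph{side} of the coordinates, and a biased coin for each projected label decides which side receives random noise.
\item Coordinates are replicated, so that the noise outweighs the difference between a $0$-point and a $1$-point.
\item The $0$-points and $1$-points are paired, so that $\ell$ halfspaces can be handled by a union bound.
\item Anti-concentration of the noise, in part from the Littlewood-Offord-Erd\H{o}s lemma, keeps a linear form away from its threshold.
\end{itemize}
Building an example from several random neighbors of one Label Cover vertex is also a standard device; compare~\cite{KS08b,FGRW12,GS24}.

In~\cite{FGRW12,GS19} the $0$-points and $1$-points are designed to have matching low moments. They are compared by $\ell_2$ estimates, which need coefficient vectors with no dominant entries. This is what calls for Servedio's critical index~\cite{Ser07}, for truncation, and for smooth projections. Two changes let us avoid all of this.

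First, we match no moments. A $1$-point is a $0$-point in which a single random \emph{row}, the block of coordinates of one sampled vertex, has been overwritten with ones. The effect on a linear form is at most the length of the row times the largest coefficient in it, and this crude bound is all we use.

Second, we choose the number $k$ of sampled vertices \emph{after} the Label Cover alphabet size $M$, and make it much larger than $M^2$. The earlier proofs need that typically no two of the sampled vertices have consistent labels, which forces $k$ to be small. We need only that a small \emph{fraction} of the pairs are consistent, and this holds for every large $k$.

\subsection{Simplified Distribution and Sketch of Analysis}

Consider a single {\sf OR} and identity projections, so that a point is a $k\times M$ boolean matrix. For a $0$-point, fill each column with random bits with probability $\zeta$, and with zeros otherwise. For a $1$-point, do the same and then set one random row to all ones. The {\sf OR} of any column has accuracy at least $1-\zeta$.

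Given a linear form, call the position of the largest coefficient of a row, in absolute value, its \emph{leader}. Take the $\eps k$ rows whose leaders are heaviest, and let $w$ be the least absolute coefficient of these leaders. With probability $1-\eps$ the overwritten row is none of these rows, and then the form moves by at most $Mw$. If few pairs of leaders share a column, then about $\zeta\eps k$ of the heavy leaders receive random bits. By Littlewood-Offord-Erd\H{o}s, the form then lies within $Mw$ of its threshold with probability $O(M/\sqrt{\zeta\eps k})$, which is small. So a halfspace can distinguish the two points only if many pairs of leaders share a column, and then the leaders are a good labeling.

\subsection{Organization}

Section~\ref{sec:prelim} states the tools we use. The reduction is in Section~\ref{sec:red}, its completeness in Section~\ref{sec:comp}, and its soundness in Section~\ref{sec:sound}. Appendix~\ref{sec:LO} recalls Erd\H{o}s's proof of the anti-concentration lemma.

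\section{Preliminaries}\label{sec:prelim}

Let $\pos(y)$ be $1$ if $y\geq0$ and $0$ otherwise. A halfspace is a function $\pos(h(\bx))$, where $h(\bx)=\langle\bc,\bx\rangle+\theta$ is a linear form with real coefficients. Halfspaces defined by strict inequalities are negations of these, so they give no new functions of $\ell$ halfspaces.

\begin{lemma}[Littlewood-Offord-Erd\H{o}s~\cite{Erd45}]\label{lem:LO}
Let $w\geq0$, let $c_1,\dots,c_s$ be reals of absolute value at least $w$, and let $z_1,\dots,z_s\in\{0,1\}$ be independent uniform bits. For every real $\theta$ and positive integer $B$,
\[
\Pr\Big[-Bw\leq\theta+\sum_{i=1}^s c_iz_i<Bw\Big]\leq\frac{2B}{\sqrt s}.
\]
\end{lemma}

\textbf{Chebyshev's Inequality.} If $s>0$ and $\E[Z]\geq 2s$, then $\Pr[Z<s]\leq\mathrm{Var}[Z]/s^2$.

\subsection{Label Cover}

\begin{definition}
A Label Cover instance $\mc{L}$ consists of a bipartite graph $(U,V,E)$ in which all vertices of $U$ have the same degree, and a map $\pi_{uv}:[M]\to[m]$ for each edge $(u,v)$. Labelings $\rho:U\to[m]$ and $\sigma:V\to[M]$ \emph{satisfy} the edge $(u,v)$ if $\pi_{uv}(\sigma(v))=\rho(u)$. The largest fraction of edges that can be satisfied simultaneously is denoted $\val(\mc{L})$.
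\end{definition}

The next statement is the usual consequence of the PCP theorem~\cite{AS98,ALMSS98} and parallel repetition~\cite{Raz98}; for the regularity of the graph see~\cite{Fei98}.

\begin{theorem}\label{thm:LC}
For every $\delta>0$ there are constants $M$ and $m$ for which it is \NP-hard to distinguish Label Cover instances with $\val(\mc{L})=1$ from those with $\val(\mc{L})\leq\delta$.
\end{theorem}

We use the bound on the value in the following familiar form.

\begin{observation}\label{obs:pair}
Let $u\in U$ be uniform, and let $v,v'$ be independent uniform neighbors of $u$. For any fixed $\sigma,\sigma':V\to[M]$,
\[
\Pr\big[\pi_{uv}(\sigma(v))=\pi_{uv'}(\sigma'(v'))\big]\leq\val(\mc{L}).
\]
\end{observation}
\begin{proof}
For each $u$ pick a random neighbor $v'$ and set $\rho(u)=\pi_{uv'}(\sigma'(v'))$. The left side is the expected fraction of edges satisfied by $\rho$ and $\sigma$.
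\end{proof}

\section{Hardness Reduction}\label{sec:red}

The guarantees of the reduction are as follows.

\begin{theorem}\label{thm:red}
Let $\nu>0$ and $\ell\in\mathbb{N}$, and let $1/\zeta\geq2$ be an integer. There is a $\delta>0$ such that, for any fixed $M$ and $m$, a Label Cover instance $\mc{L}$ can be transformed in deterministic polynomial time into a distribution $\mc{D}$ on $\{0,1\}^n\times\{0,1\}$ with these properties.
\begin{itemize}
\item {\bf Completeness:} If $\val(\mc{L})=1$, there are {\sf OR}s $\mc{C}_1,\mc{C}_2$ with
\[
\Pr_{(\bx,a)\gets\mc{D}}\big[(\mc{C}_1(\bx)\wedge\mc{C}_2(\bx))=a\big]=1
\qquad\text{and}\qquad
\Pr_{(\bx,a)\gets\mc{D}}\big[\mc{C}_1(\bx)=a\big]\geq1-\zeta .
\]
\item {\bf Soundness:} If $\val(\mc{L})\leq\delta$, every function $f$ of at most $\ell$ halfspaces has
\[
\Pr_{(\bx,a)\gets\mc{D}}\big[f(\bx)=a\big]\leq\frac12+\nu .
\]
\end{itemize}
\end{theorem}

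To deduce Theorem~\ref{thm:main}, decrease $\zeta$ until $1/\zeta\geq 2$ is an integer, apply the reduction to the instances of Theorem~\ref{thm:LC}, and replace every label $a$ by $1-a$. The {\sf AND}s $\mc{A}_1=\neg\mc{C}_1$ and $\mc{A}_2=\neg\mc{C}_2$ give the YES case. The NO case holds because the negation of a function of $\ell$ halfspaces is again such a function.

The parameters are
\begin{equation}\label{eqn:param}
\eps=\frac{1}{\lceil 2\ell/\nu\rceil},\qquad
\delta=\frac{\zeta^2\eps^3}{8},\qquad
k=\frac{4M^2}{\delta},\qquad
s=\frac{\zeta\eps k}{2}=\frac{16M^2}{\zeta\eps^2}.
\end{equation}
Note that $\delta$ does not depend on $M$ or $m$, and that $k$, $\eps k$ and $s$ are integers.

\medskip
{\it Coordinate Set}: There is one coordinate $(q,v,i,\beta)$ for each $q\in[k]$, vertex $v\in V$, label $i\in[M]$ and side $\beta\in\{1,2\}$, so $n=2kM|V|$. The \emph{row} $R_{q,v}$ consists of the $2M$ coordinates that begin with $(q,v)$.

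\medskip
{\it Point-label distribution}: Figure~\ref{fig:dist} samples a pair of points $(\bx^0,\bx^1)$ and outputs one of them.

\begin{figure}[ht]
\begin{mdframed}
\begin{enumerate}
\item Choose $u\in U$ uniformly, and $k$ independent uniform neighbors $v_1,\dots,v_k$ of $u$ (repetitions are allowed).
\item Independently for each $j\in[m]$, let $b_j=1$ with probability $\zeta$, and $b_j=2$ otherwise.
\item {\bf The $0$-point.} Call a coordinate $(q,v,i,\beta)$ \emph{noisy} if $v=v_q$ and $\beta=b_{\pi_{uv}(i)}$. Let $\bx^0$ have independent uniform bits in the noisy coordinates, and zeros elsewhere.
\item {\bf The $1$-point.} Choose $r\in[k]$ uniformly. Obtain $\bx^1$ from $\bx^0$ by setting all coordinates of the row $R_{r,v_r}$ to $1$.
\item Choose $a\in\{0,1\}$ uniformly, and output $(\bx^a,a)$.
\end{enumerate}
\end{mdframed}
\caption{Distribution $\mc{D}$}\label{fig:dist}
\end{figure}

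Step 1 has at most $|U||V|^k$ equally likely outcomes. There are exactly $kM$ noisy coordinates, so the other steps can be driven by one uniform choice from a set of constant size $\zeta^{-m}\cdot2^{kM}\cdot k\cdot 2$. Hence $\mc{D}$ is the uniform distribution on a list of point-label pairs that can be written down in polynomial time.

\section{Completeness}\label{sec:comp}

Let $\rho$ and $\sigma$ satisfy every edge, and define
\[
\mc{C}_\beta(\bx)=\bigvee_{q\in[k]}\ \bigvee_{v\in V}x_{q,v,\sigma(v),\beta},\qquad\beta\in\{1,2\}.
\]
Each $\mc{C}_\beta$ contains a variable from every row, and $\bx^1$ has a row of ones. Thus $\mc{C}_1(\bx^1)=\mc{C}_2(\bx^1)=1$.

A coordinate $(q,v,\sigma(v),\beta)$ can be noisy only if $v$ is a neighbor of $u$ and $\beta=b_{\pi_{uv}(\sigma(v))}=b_{\rho(u)}$. So $\mc{C}_\beta(\bx^0)=0$ for the side $\beta\neq b_{\rho(u)}$, and $\mc{C}_1\wedge\mc{C}_2$ never errs. Moreover, $\mc{C}_1$ alone can err only if $b_{\rho(u)}=1$, which has probability $\zeta$.

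\section{Soundness Analysis}\label{sec:sound}

Assume that $\val(\mc{L})\leq\delta$. We show that any one halfspace almost always takes the same value on the two paired points.

\begin{lemma}\label{lem:main}
Every linear form $h$ satisfies $\Pr\big[\pos(h(\bx^0))\neq\pos(h(\bx^1))\big]\leq3\eps$.
\end{lemma}

Let $f$ be a function of at most $\ell$ halfspaces. If $f(\bx^0)\neq f(\bx^1)$, then one of these halfspaces differs on the two points. By the lemma and a union bound,
\[
\Pr_{(\bx,a)\gets\mc{D}}[f(\bx)=a]=\frac12+\frac12\,\E\big[f(\bx^1)-f(\bx^0)\big]\leq\frac12+\frac{3\ell\eps}{2}\leq\frac12+\nu .
\]
This proves Theorem~\ref{thm:red}, given the lemma.

\subsection{Proof of Lemma~\ref{lem:main}}

{\bf Labeling the Vertices.} In each row $R_{q,v}$ fix a coordinate whose coefficient in $h$ has the largest absolute value. Call this coordinate the \emph{leader} of the row, and that absolute value the \emph{weight} of the row. Write the leader as $(q,v,\sigma_q(v),\beta_q(v))$. This defines labelings $\sigma_1,\dots,\sigma_k:V\to[M]$ which depend only on $h$.

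{\bf The Heavy Rows.} Let $\Gamma=(u,v_1,\dots,v_k)$ be the outcome of Step 1. Let $T\subseteq[k]$ index the $\eps k$ heaviest of the rows $R_{1,v_1},\dots,R_{k,v_k}$, with ties broken by index, and let $w$ be the least weight among these $\eps k$ rows. Both $T$ and $w$ are determined by $\Gamma$. Let $Z$ be the number of $q\in T$ for which the leader of $R_{q,v_q}$ is noisy.

Suppose that $r\notin T$. The points $\bx^0$ and $\bx^1$ agree outside $R_{r,v_r}$, a row of $2M$ coordinates and weight at most $w$. So $|h(\bx^1)-h(\bx^0)|\leq2Mw$, and the halfspace can differ on the two points only if the event
\[
\mc{E}:\qquad -2Mw\leq h(\bx^0)<2Mw
\]
occurs. Therefore
\begin{equation}\label{eqn:three}
\Pr\big[\pos(h(\bx^0))\neq\pos(h(\bx^1))\big]\ \leq\ \Pr[r\in T]+\Pr[Z<s]+\Pr[Z\geq s\text{ and }\mc{E}].
\end{equation}
The first term equals $\eps$, since $r$ is independent of $\Gamma$. The two claims below bound the other terms and so prove the lemma.

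\begin{claim}\label{cl:many}
$\Pr[Z<s]\leq\eps$.
\end{claim}

\begin{claim}\label{cl:anti}
$\Pr[Z\geq s\text{ and }\mc{E}]\leq\eps$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:many}]
Put $j_q=\pi_{uv_q}(\sigma_q(v_q))$, and let $N$ be the number of ordered pairs $(q,q')\in[k]^2$ with $j_q=j_{q'}$. These quantities are determined by $\Gamma$. For $q\neq q'$, Observation~\ref{obs:pair} applied to $\sigma_q$ and $\sigma_{q'}$ gives $\Pr[j_q=j_{q'}]\leq\delta$. As $k\geq1/\delta$, we get
\[
\E[N]\leq k+\delta k^2\leq2\delta k^2 .
\]
Now fix $\Gamma$. Then $Z$ is the sum over $q\in T$ of the indicators of the events $b_{j_q}=\beta_q(v_q)$. Each event has probability $\zeta$ or $1-\zeta\geq\zeta$, so $\E[Z\mid\Gamma]\geq\zeta\eps k=2s$. The indicators for $q$ and $q'$ are independent if $j_q\neq j_{q'}$, and have covariance at most $1$ otherwise, so $\mathrm{Var}[Z\mid\Gamma]\leq N$. Chebyshev's inequality gives $\Pr[Z<s\mid\Gamma]\leq N/s^2$. Averaging over $\Gamma$ and using \eqref{eqn:param},
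\[
\Pr[Z<s]\leq\frac{2\delta k^2}{s^2}=\frac{8\delta}{\zeta^2\eps^2}=\eps. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Claim~\ref{cl:anti}]
Fix any $\Gamma$ and $b_1,\dots,b_m$ for which $Z\geq s$. Choose $s$ noisy leaders from the rows indexed by $T$. They are distinct coordinates, because their indices $q$ differ, and their coefficients have absolute value at least $w$. Fix all other bits of $\bx^0$. The $s$ chosen bits remain independent and uniform, so Lemma~\ref{lem:LO} with $B=2M$ bounds the conditional probability of $\mc{E}$ by $4M/\sqrt{s}=\eps\sqrt{\zeta}\leq\eps$.
\end{proof}

\appendix

\section{Small Ball Probability}\label{sec:LO}

The following argument is Erd\H{o}s's~\cite{Erd45}.

\begin{proof}[Proof of Lemma~\ref{lem:LO}]
The event is empty if $w=0$, so let $w>0$. Replacing $z_i$ by $1-z_i$ whenever $c_i<0$, and adjusting $\theta$, we may assume that every $c_i\geq w$. Changing a bit from $0$ to $1$ then raises the sum by at least $w$. So the points of $\{0,1\}^s$ whose sum lies in a given half-open interval of length $w$ form an antichain. By Sperner's theorem, an antichain in $\{0,1\}^s$ has at most $\binom{s}{\lfloor s/2\rfloor}\leq2^s/\sqrt{s}$ elements. The interval $[-Bw,Bw)$ is a union of $2B$ such intervals.
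\end{proof}

\end{document}
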